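# An elementary proof that proper holomorphic maps can avoid unbounded convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drinovec Drnovšek and Forstnerič proved an approximation theorem for proper holomorphic maps from Stein manifolds of dimension less than $n$ to $\mathbb C^n$ that avoid an unbounded convex set. We give a short proof that uses neither Oka theory nor their boundary-lifting method. An explicit automorphism moves the convex set into a half-cylinder. A single sum of exponentials, chosen by the Lovász local lemma, pushes one boundary out of the cylinder. A classical argument of Bishop finishes the proof. The same proof shows that the theorem holds for an epigraph of logarithmic growth, answering a question of those authors.

## 1. Introduction

Throughout, $n\ge2$. Call a closed set $E\subset\mathbb C^n$ **avoidable** if the following holds.

> Let $X$ be a Stein manifold of dimension $m<n$ and let $K\subset X$ be compact and $\mathcal O(X)$-convex. Let $f_0$ be a holomorphic map from a neighbourhood of $K$ to $\mathbb C^n$ with $f_0(bK)\cap E=\varnothing$, and let $\epsilon>0$. Then there is a proper holomorphic map $f:X\to\mathbb C^n$ with
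> $$|f-f_0|<\epsilon\ \text{ on }K,\qquad f(X\setminus\mathring K)\cap E=\varnothing,$$
> which is an immersion if $2m\le n$ and an embedding if $2m<n$.

**Theorem 1** (Drinovec Drnovšek–Forstnerič [7]). *Every unbounded closed convex set $E\subset\mathbb C^n$ that contains no affine real line is avoidable.*

The main theorem of [7], Theorem 1.3, is stated for unbounded closed convex sets $E$ (tacitly $E\neq\mathbb C^n$) with *bounded convex exhaustion hulls*. This means that $\operatorname{Conv}(E\cup L)\setminus E$ is bounded for every compact convex set $L$.

Such a set contains no line. Indeed, suppose that $q+\mathbb Rv\subset E$ with $v\ne0$. Then $E+\mathbb Rv=E$, since $E$ is closed and convex. For $p\notin E$ and small $s>0$, the whole line $(1-s)p+sq+\mathbb Rv$ therefore lies in $\operatorname{Conv}(E\cup\{p\})\setminus E$, a contradiction.

Thus Theorem 1 contains [7, Theorem 1.3] at full strength. It also contains the extension given in [7, Corollary 1.4].

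### Previous work

Without a set to avoid, the result is due to Remmert, Narasimhan and Bishop; see [2]. Proper discs avoiding convex sets were studied in [5], and compact convex sets were treated by Forstnerič and Ritter [9].

The only proof of Theorem 1 that I know is the one in [7]. It alternates two operations infinitely often.

1. The image of a strongly pseudoconvex boundary is lifted, in many small steps, across a strictly convex cap. This adapts the main lemmas of [6], which build on work of Stensønes, Hakim and Dor [4].
2. The map is extended by the Oka principle. This needs the theorem of Forstnerič and Wold [10] that $\mathbb C^n\setminus E$ is Oka. That theorem rests on Andersén–Lempert theory, holomorphic families of Fatou–Bieberbach domains, and Kusakabe's characterization and localization theorems.

Constructing the caps requires, in addition, the Gale–Klee theory of continuous convex sets, Azagra's approximation theorem, and a regularity theorem for convex hulls. The later paper [8] also combines boundary lifting with the Oka principle.

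### What is new

The proof below uses none of these results. It has three parts.

- Lemma 3 replaces the lifting procedure by one explicit sum with random coefficients.
- Proposition 4 treats convex sets in a half-cylinder. One push takes the boundary out of the entire cylinder. After that, convexity plays no role, and Oka–Weil approximation suffices in place of the Oka principle.
- Lemma 5 reduces the general case to this one by an explicit automorphism.

We also obtain a new result.

**Theorem 2.** *The set $\{z\in\mathbb C^n:\operatorname{Im}z_n\ge\log^+|(z_1,\dots,z_{n-1})|\}$ is avoidable.*

Problem 1.5 of [7] asks whether the epigraph of a nonnegative function of sublinear growth can be avoidable, and whether such a set in $\mathbb C^2$ can be avoided by a proper holomorphic disc. Theorem 2 answers both questions affirmatively. We do not treat the results of [7] on interpolation or minimal surfaces.

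### Results used

Besides Sard's theorem and elementary convexity, we use four textbook facts. Here $X$ is a Stein manifold of dimension $m$.

**Oka–Weil theorem** [12, §5.2]. A function holomorphic near a compact $\mathcal O(X)$-convex set is a uniform limit on that set of functions in $\mathcal O(X)$.

**Embedding theorem** [12, §5.3]. $X$ has a proper holomorphic embedding in some $\mathbb C^N$. We need no bound on $N$.

**General position** [12, §5.3]. In the compact-open topology on $\mathcal O(X,\mathbb C^n)$, immersions are dense if $2m\le n$, and injective immersions are dense if $2m<n$. No properness is asserted here.

**Lovász local lemma** (Erdős–Lovász; see [1, Corollary 5.1.2]). Suppose that each of finitely many events has probability at most $\gamma$ and is mutually independent of all but at most $d$ of the others. If $e\gamma(d+1)\le1$, then with positive probability none of them occurs.

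**Notation.** We write $z=(z',z_n)\in\mathbb C^{n-1}\times\mathbb C$, and likewise $f=(f',f_n)$ for maps. Put $e_n=(0,\dots,0,1)$ and $\mathbb R_+=[0,\infty)$. Further, $a\cdot w=\sum a_iw_i$ and $\langle x,y\rangle=\sum x_i\bar y_i$. Balls $B(p,r)$ are closed.

## 2. A sum of peak functions

The following lemma gives a holomorphic map $(h,g)$ that is large on $S$ and stays close to the prescribed hyperplanes $\{(w,a(x)\cdot w):w\in\mathbb C^k\}$. These need not depend holomorphically on $x$.

**Lemma 3.** *Let $S$ be a compact smooth submanifold of the sphere $\{|x|=r\}\subset\mathbb C^N$, of real dimension $s<2k$. Let $a:\mathbb C^N\to\mathbb C^k$ be smooth. Given $0<r_*<r$ and $T,\epsilon>0$, there are entire maps $h:\mathbb C^N\to\mathbb C^k$ and $g:\mathbb C^N\to\mathbb C$ such that*

1. *$|h|\ge T$ on $S$;*
2. *$|g-a\cdot h|<\epsilon$ on $B(0,r)$;*
3. *$|(h,g)|<\epsilon$ on $B(0,r_*)$.*

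Sums of peak functions over a net go back to Hakim–Sibony [11] and Løw [13]. The lower bound in the Claim below is of the kind obtained by Donaldson [3], and along real submanifolds by Mohsen [14]. The local lemma replaces their iterative transversality arguments.

*Proof.* We may assume that $r=1$ and $S\ne\varnothing$. We work on the dilate $tS$, where $t\ge1$. The letter $C$ denotes constants depending only on $N,k,S,a$.

Let $P$ be a maximal subset of $tS$ with mutual distances at least $1$. The sets $S_p=tS\cap B(p,1)$, $p\in P$, cover $tS$. By comparing volumes, any ball of radius $\rho$ contains at most $(2\rho+1)^{2N}$ points of $P$. Hence
$$\sum_{p\in P}e^{-|x-p|^2/2}\le C\qquad(x\in\mathbb C^N).\tag{1}$$
For $p\in P$ put $\sigma_p(x)=e^{2\langle x-p,p\rangle}$. Since $|p|=t$,
$$|\sigma_p(x)|=e^{|x|^2-t^2}\,e^{-|x-p|^2}.\tag{2}$$

**Claim.** *There are $\eta>0$, independent of $t$, and vectors $c_p\in\mathbb C^k$ with $|c_p|\le1$, such that $H=\sum_pc_p\sigma_p$ satisfies $|H|\ge\eta/6$ on $tS$.*

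Choose the $c_p$ independently and uniformly in the unit ball of $\mathbb C^k$. Let $\rho\ge2$ be a number to be fixed below, and put
$$\eta=\rho^{-2N-1},\qquad u_p=\sum_{q\in P,\ 0<|q-p|\le\rho}c_q\,\frac{\sigma_q}{\sigma_p}.$$
By (2), $|\sigma_q(x)/\sigma_p(x)|=e^{|x-p|^2-|x-q|^2}$. So (1) gives $|u_p|\le C$ on $B(p,2)$. By the Cauchy estimates, $u_p$ is $C$-Lipschitz on $B(p,1)$. From (1) we also get
$$|H/\sigma_p-(c_p+u_p)|\le Ce^{-(\rho-1)^2/2}\quad\text{on }S_p.\tag{3}$$

Let $A_p$ be the event that $|c_p+u_p|\le\eta$ somewhere on $S_p$. We estimate its probability.

For $y\in S$ and $0<\tau\le2$, the $s$-dimensional volume of $S\cap B(y,\tau)$ lies between $\tau^s/C$ and $C\tau^s$. By scaling, the same holds for $tS$, with the same constant. A maximal $\eta$-separated subset of $S_p$ therefore has at most $C\eta^{-s}$ points. If $A_p$ occurs, then $|c_p+u_p(y)|\le C\eta$ at one of these points $y$. Since $c_p$ is independent of $u_p$,
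$$\Pr(A_p)\le C\eta^{-s}\eta^{2k}\le C\eta .$$

The event $A_p$ depends only on the $c_q$ with $|q-p|\le\rho$. It is therefore mutually independent of the events $A_q$ with $|q-p|>2\rho$. At most $(4\rho+1)^{2N}$ indices remain, including $p$ itself.

As $\rho\to\infty$, both $\eta(4\rho+1)^{2N}$ and $\eta^{-1}e^{-(\rho-1)^2/2}$ tend to $0$. So we can fix $\rho$, independently of $t$, such that the local lemma applies and the right side of (3) is at most $\eta/2$. Choose the $c_p$ so that no $A_p$ occurs. On each $S_p$ we then have $|H/\sigma_p|\ge\eta/2$ and $|\sigma_p|\ge1/e$. This proves the Claim.

Now put
$$G=\sum_p\bigl(a(p/t)\cdot c_p\bigr)\sigma_p .$$
Since $a$ is Lipschitz on the unit ball, (1) and (2) give, for $|x|\le t$,
$$|G(x)-a(x/t)\cdot H(x)|\le\frac Ct\sum_p|x-p|\,e^{-|x-p|^2}\le\frac Ct .$$
For $|x|\le r_*t$ they give $|(H,G)(x)|\le Ce^{-(1-r_*^2)t^2}$. Since $\eta$ does not depend on $t$, the map
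$$(h,g)(x)=\frac{6T}{\eta}\,(H,G)(tx)$$
has all three properties when $t$ is large. ∎

## 3. Convex sets in a half-cylinder

Put
$$\mu(z)=\max\{|z'|,-\operatorname{Re}z_n\},\qquad Z_R=\{\mu\le R\}=\{|z'|\le R,\ \operatorname{Re}z_n\ge-R\}.$$
The function $\mu$ is $1$-Lipschitz, and $\mu(z)\le|z|$.

**Proposition 4.** *Let $E$ be a nonempty closed convex set such that $E+\mathbb R_+e_n\subset E$ and $E\subset Z_R$ for some $R>0$. Then $E$ is avoidable.*

*Proof.* Let $X,K,f_0,\epsilon$ be given. By the Oka–Weil theorem, we may assume that $f_0$ is holomorphic on all of $X$.

**Step 1: an exhaustion by balls.** The set $U=\mathring K\cup f_0^{-1}(\mathbb C^n\setminus E)$ is an open neighbourhood of $K$. Take a proper holomorphic embedding $\iota$ of $X$ in a Euclidean space, scaled so that $|\iota|<1/2$ on $K$.

The compact set $\{|\iota|\le1\}\setminus U$ misses the $\mathcal O(X)$-convex set $K$. So there are $w_1,\dots,w_l\in\mathcal O(X)$ with $\max_i|w_i|>1$ on the former set and $\max_i|w_i|<1$ on $K$. For large $\nu$, the map $(\iota,w_1^\nu,\dots,w_l^\nu)$ identifies $X$ with a closed submanifold of some $\mathbb C^N$ such that
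$$|x|<1\ \text{ on }K,\qquad X\cap B(0,1)\subset U.$$

By Sard's theorem, choose radii $0<r_0<r_1<1<r_2<\cdots$ tending to infinity, such that $K\subset B(0,r_0)$ and every $r_j^2$ is a regular value of $|x|^2$ on $X$. Put
$$X_j=X\cap B(0,r_j),\qquad S_j=\{x\in X:|x|=r_j\}.$$
Each $S_j$ is empty or a compact manifold of real dimension $2m-1<2(n-1)$. Thus Lemma 3 applies to it with $k=n-1$. This is the only use of the hypothesis $m<n$.

The compact sets
$$M_0=X_1\setminus\mathring K,\qquad M_j=\{x\in X:r_j\le|x|\le r_{j+1}\}\quad(j\ge1)$$
cover $X\setminus\mathring K$, and $f_0(M_0)\cap E=\varnothing$.

**Step 2: the push.** For each $x\in M_0$, separation gives a complex linear functional $\lambda$ on $\mathbb C^n$ with
$$\inf_E\operatorname{Re}\lambda>\operatorname{Re}\lambda(f_0(x))+1.\tag{4}$$
Since $E+\mathbb R_+e_n\subset E$, we have $\operatorname{Re}\lambda(e_n)\ge0$. Since $\operatorname{Re}z_n$ is bounded below on $E$, we may add a small positive multiple of $z_n$ to $\lambda$ and assume that $\operatorname{Re}\lambda(e_n)>0$.

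Inequality (4) persists for nearby points of $M_0$, and both conditions are convex in $\lambda$. Patch these functionals by a partition of unity, using the functional $z_n$ on $\mathbb C^N\setminus M_0$. This gives a smooth family $\lambda_x$, $x\in\mathbb C^N$, satisfying $\operatorname{Re}\lambda_x(e_n)>0$ everywhere and (4) on $M_0$.

We can therefore write $\ker\lambda_x=\{z_n=a(x)\cdot z'\}$ with $a:\mathbb C^N\to\mathbb C^{n-1}$ smooth. As $\|\lambda_x\|$ is bounded on $M_0$, (4) gives $\delta>0$ such that
$$\operatorname{dist}\bigl(f_0(x)+(w,a(x)\cdot w),\,E\bigr)\ge2\delta\qquad(x\in M_0,\ w\in\mathbb C^{n-1}).\tag{5}$$
Fix $R_1>R+\delta$ with $|f_0'|<R_1$ on $X_0$. Note that
$$\mu(z)\ge R_1\quad\Longrightarrow\quad\operatorname{dist}(z,E)>\delta.\tag{6}$$

Apply Lemma 3 to $S_1$ and $a$, with radii $r_0<r_1$, a large $T$ and a small error. Put $f_1=f_0+(h,g)|_X$. Then $|f_1-f_0|<\epsilon/2$ on $X_0$. By the lemma and (5), the following conditions hold for $j=1$:

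- **(a$_j$)** $|f_j'|<R_j$ on $X_{j-1}$, and $|f_j'|>R_j$ on $S_j$.
- **(b$_j$)** $\operatorname{dist}(f_j,E)>\delta$ on $M_0$, and $\mu\circ f_j>R_i$ on $M_i$ for $1\le i<j$.

These conditions are stable under uniformly small perturbations on $X_j$.

**Step 3: the induction.** We follow Bishop's method [2] of completing an almost proper map by one more function. Suppose that $f_j=(f_j',u)\in\mathcal O(X,\mathbb C^n)$ and $R_1<\dots<R_j$ satisfy (a$_j$) and (b$_j$). Choose $R_{j+1}>R_j+1$ with $|f_j'|<R_{j+1}$ on $X_j$. We construct $f_{j+1}$, satisfying (a$_{j+1}$) and (b$_{j+1}$), as close to $f_j$ on $X_{j-1}$ as we wish.

Apply Lemma 3 to $S_{j+1}$, with $a=0$ and radii $r_j<r_{j+1}$, and put $F=f_j'+h|_X$. We take $h$ so small on $X_j$ and so large on $S_{j+1}$ that $(F,u)$ still satisfies (a$_j$) and (b$_j$), and also satisfies (a$_{j+1}$).

The compact set
$$Y=\{x\in X:|x|\le r_{j+1},\ |F(x)|\le R_j\}$$
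is $\mathcal O(X)$-convex, being a holomorphic preimage of a product of closed balls. By (a$_j$), it contains $X_{j-1}$ and misses $S_j$. So it is the disjoint union of the compact sets
$$Y^-=Y\cap X_j\supset X_{j-1},\qquad Y^+=Y\cap M_j .$$
By the Oka–Weil theorem, there is $v\in\mathcal O(X)$ close to $u$ on $Y^-$ and close to the constant $-R_j-1$ on $Y^+$. Put $f_{j+1}=(F,v)$.

Condition (a$_{j+1}$) involves only $F$, so it holds. Condition (b$_{j+1}$) concerns points of $X_{j+1}$, and there are three cases.

- On $Y^-$, which misses $M_j$, it follows from (b$_j$) for $(F,u)$, provided $v$ is close enough to $u$.
- On $Y^+$ we have $\mu\circ f_{j+1}\ge-\operatorname{Re}v>R_j$.
- On $X_{j+1}\setminus Y$ we have $\mu\circ f_{j+1}\ge|F|>R_j$, whatever the values of $v$.

In the last two cases, the inequality $\mu\circ f_{j+1}>R_j$ gives everything required, by (6).

Finally, by general position, a small perturbation makes $f_{j+1}$ an immersion if $2m\le n$ and an injective immersion if $2m<n$.

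**Step 4: the limit.** Carry out Step 3 with $|f_{j+1}-f_j|<\epsilon_j$ on $X_{j-1}$, where $\epsilon_1=\epsilon/4$ and $0<\epsilon_j\le\epsilon_{j-1}/2$ for $j\ge2$.

If $2m\le n$ and $j\ge2$, we also choose $\epsilon_j$ so small that every holomorphic map within $2\epsilon_j$ of $f_j$ on $X_{j-1}$ is immersive on $X_{j-2}$, and is injective there if $2m<n$. This is possible by the Cauchy estimates, since immersions and injective immersions on a compact set are stable under $C^1$-small perturbations near that set.

The maps $f_j$ converge locally uniformly to a holomorphic map $f$, with $|f-f_j|\le2\epsilon_j$ on $X_{j-1}$. In particular, $|f-f_0|<\epsilon$ on $K$. Passing to the limit in (b$_j$) gives
$$\operatorname{dist}(f,E)\ge\delta\ \text{ on }M_0,\qquad |f|\ge\mu\circ f\ge R_i\ \text{ on }M_i\quad(i\ge1).$$
Since $R_i\to\infty$, the map $f$ is proper. By (6), $f(X\setminus\mathring K)$ misses $E$. By the choice of the $\epsilon_j$, the map $f$ is an immersion if $2m\le n$. If $2m<n$, it is a proper injective immersion, hence an embedding. ∎

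## 4. Moving a convex set into a half-cylinder

**Lemma 5.** *Let $E$ be as in Theorem 1, and let $Q\subset\mathbb C^n\setminus E$ be compact. There are a holomorphic automorphism $\Psi$ of $\mathbb C^n$ and a set $\widetilde E$ satisfying the hypotheses of Proposition 4 such that*
$$\Psi(E)\subset\widetilde E,\qquad\Psi(Q)\cap\widetilde E=\varnothing .$$

*Proof.* Complex affine changes of coordinates can be absorbed into $\Psi$, so assume that $0\in E$. We will enclose $E$ in a polyhedron that misses $Q$, and then contract $E$ towards a complex line without leaving the polyhedron.

**Step 1: the polyhedron.** Let $V=\{w:\mathbb R_+w\subset E\}$ be the recession cone of $E$. It is closed and convex. It contains every limit of $z^\nu/|z^\nu|$ with $z^\nu\in E$ and $|z^\nu|\to\infty$. In particular, $V\ne\{0\}$.

Call a real linear functional $\alpha$ *positive* if $\alpha>0$ on $V\setminus\{0\}$. Since $V$ contains no line, a positive functional $\alpha_0$ exists. By the statement about limits, every positive $\alpha$ satisfies, for some $c>0$,
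$$\alpha(z)\ge c|z|\quad\text{for all }z\in E\text{ outside a bounded set.}\tag{7}$$
In particular, $\alpha_0$ is bounded below on $E$.

For each $q\in Q$ there is a real linear $\alpha$ with $\alpha(q)<\inf_E\alpha$. Necessarily $\alpha\ge0$ on $V$. Adding a small positive multiple of $\alpha_0$ makes $\alpha$ positive and preserves the inequality. By compactness of $Q$, we obtain positive functionals $\alpha_0,\dots,\alpha_l$ and numbers $\beta_i<0$ such that the open polyhedron
$$W=\{\alpha_i>\beta_i\text{ for all }i\}$$
contains $E$ and satisfies $\overline W\cap Q=\varnothing$.

Consider the convex cones
$$O=\{\alpha_i>0\text{ for all }i\},\qquad\Gamma=\{z:\alpha_i(z)\ge\kappa|z|\text{ for all }i\}.$$
The first is open and the second is closed. For a sufficiently small $\kappa>0$,
$$V\setminus\{0\}\subset\mathring\Gamma,\qquad\Gamma\setminus\{0\}\subset O\subset W,\qquad\overline W+O\subset\overline W .$$

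**Step 2: the complex line.** We find complex linear coordinates in which $e_n\in O$ and
$$\operatorname{Re}w_n>0,\qquad(\tau w',w_n)\in O\qquad(w\in V\setminus\{0\},\ 0\le\tau\le1).\tag{8}$$

Let $\theta\in[0,\pi/2]$ be the largest number for which some unit vector $v$ has both $e^{i\theta}v$ and $e^{-i\theta}v$ in $\Gamma$. It exists by compactness. We have $\theta>0$ because $\Gamma$ has interior points, and $\theta<\pi/2$ because $\Gamma$ contains no line.

By maximality, the open convex cones $e^{i\theta}\mathring\Gamma$ and $e^{-i\theta}\mathring\Gamma$ are disjoint. Separating them gives a complex linear functional $\ell\ne0$ with
$$\operatorname{Im}(e^{i\theta}\ell)\ge0\ge\operatorname{Im}(e^{-i\theta}\ell)\quad\text{on }\Gamma .$$
This says that $\ell(\Gamma)$ lies in the closed sector $\Sigma=\{re^{i\phi}:r\ge0,\ |\phi|\le\theta\}$.

Both numbers $e^{\pm i\theta}\ell(v)$ lie in $\Sigma$, so $\ell(v)$ is real and nonnegative. Both vectors $e^{\pm i\theta}v$ lie in the open cone $O$. After perturbing $v$ slightly and multiplying it by a positive number, we thus have
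$$\ell(v)=1,\qquad e^{\pm i\theta}v\in O .$$
By convexity, $\zeta v\in O$ for all $\zeta\in\Sigma\setminus\{0\}$.

Choose coordinates with $z_n=\ell(z)$ and $e_n=v$. Then $e_n\in O$. If $w\in V\setminus\{0\}\subset\mathring\Gamma$, then $w_n\in\mathring\Sigma$, because $\ell$ is an open map. Hence $\operatorname{Re}w_n>0$ and $(0,w_n)\in O$. Since also $w\in O$, convexity gives (8).

**Step 3: the automorphism.** The entire function
$$\Lambda(\zeta)=\int_1^\zeta\frac{1-e^{-\xi}}{\xi}\,d\xi$$
serves as a substitute for the logarithm on the half-plane $\Pi=\{\operatorname{Re}\zeta\ge1\}$. Indeed, differentiation shows that on $\Pi$
$$\Lambda(\zeta)=\log\zeta+I(\zeta)-I(1),\qquad I(\zeta)=\int_0^\infty\frac{e^{-\zeta-y}}{\zeta+y}\,dy .$$
Since $|I|\le1/e$ on $\Pi$, we get $\bigl|\Lambda(\zeta)-\log|\zeta|\bigr|<3$ there.

For $\nu\in\mathbb N$ put
$$b_\nu=e^{-(\Lambda/\nu)^2},\qquad\Psi_\nu(z)=\bigl(b_\nu(z_n)z',\,z_n\bigr).$$
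The $\Psi_\nu$ are automorphisms of $\mathbb C^n$, and they tend to the identity locally uniformly. We need two properties of $b_\nu$.

- **(i)** $\operatorname{dist}(b_\nu,[0,1])\to0$ uniformly on $\Pi$. Indeed, $|\operatorname{Im}(\Lambda/\nu)|\le3/\nu$ on $\Pi$, while $e^{-\xi^2}$ maps $\mathbb R$ into $[0,1]$ and has bounded derivative on the strip $|\operatorname{Im}\xi|\le3$.
- **(ii)** For fixed $\nu$, the function $\zeta b_\nu(\zeta)$ is bounded on $\Pi$. Indeed, $\operatorname{Re}\bigl(\Lambda(\zeta)^2\bigr)\ge(\log|\zeta|-3)^2-9$ for $\zeta\in\Pi$ with $|\zeta|\ge e^3$.

By (8), the functional $\operatorname{Re}z_n$ is positive. So (7) gives $c>0$ such that
$$z_n\in\Pi\ \text{ and }\ |z'|\le|z_n|/c\quad\text{for all }z\in E\text{ outside a bounded set.}\tag{9}$$

We claim that $\Psi_\nu(E)\subset W$ for all large $\nu$. Otherwise, along a subsequence, there are $z^\nu\in E$ with $\Psi_\nu(z^\nu)\notin W$. Since $W$ is an open neighbourhood of $E$ and $\Psi_\nu\to\mathrm{id}$ locally uniformly, we must have $|z^\nu|\to\infty$. By (9) and (i), we may pass to a further subsequence with
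$$z^\nu/|z^\nu|\to w\in V\setminus\{0\},\qquad b_\nu(z_n^\nu)\to\tau\in[0,1].$$
Then $\Psi_\nu(z^\nu)/|z^\nu|\to(\tau w',w_n)$, which lies in $O$ by (8). As $O$ is an open cone, $\Psi_\nu(z^\nu)\in O\subset W$ for large $\nu$. This contradiction proves the claim.

Fix $\nu$ so large that $\Psi=\Psi_\nu$ satisfies $\Psi(E)\subset W$ and $\Psi(Q)\cap\overline W=\varnothing$. By (9) and (ii), $\Psi(E)\subset Z_R$ for some $R>0$. Put
$$\widetilde E=\overline W\cap Z_R .$$
This closed convex set contains $\Psi(E)$ and misses $\Psi(Q)$. It satisfies $\widetilde E+\mathbb R_+e_n\subset\widetilde E$ because $e_n\in O$. ∎

## 5. Proofs of the theorems

*Proof of Theorem 1.* Apply Lemma 5 with $Q=f_0(bK)$. By Proposition 4, we can approximate $\Psi\circ f_0$ on $K$ by a proper holomorphic map $F:X\to\mathbb C^n$ with $F(X\setminus\mathring K)\cap\widetilde E=\varnothing$. It is an immersion if $2m\le n$ and an embedding if $2m<n$. Since $\Psi(E)\subset\widetilde E$, the map $f=\Psi^{-1}\circ F$ has all the required properties once the approximation is close enough. ∎

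*Proof of Theorem 2.* The half-cylinder $\{|z'|\le1,\ \operatorname{Re}z_n\ge0\}$ is avoidable by Proposition 4. Avoidability is invariant under holomorphic automorphisms of $\mathbb C^n$. The automorphism $z\mapsto(e^{z_n}z',iz_n)$ maps this half-cylinder onto $\{\operatorname{Im}z_n\ge\log^+|z'|\}$. ∎
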